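\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\arr}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title[Wilson Spaces, Spaces of Units, and Orientations]{Wilson Spaces, Spaces of Units, and Orientations of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines which real vector bundles are orientable for the Johnson--Wilson spectra and for complex bordism. We prove that there is exactly one obstruction at each chromatic height $n$. It is a lift of the Stiefel--Whitney class $w_{2^{n+1}-1}$ to $\BP{n-1}$-cohomology, and at height one it is the obstruction to a $\mathrm{Spin}^c$ structure. Over a finite complex, the same criterion applies to every $2$-local Landweber exact theory of height $n$. The method also shows that a vector bundle is $MU$-orientable if and only if it is stably pulled back from a complex with only even-dimensional cells.
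\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thom isomorphisms and Poincar\'e duality in a cohomology theory $R$ require an $R$-orientation. The orientability problem, which goes back to Dold \cite{Dold} and is studied at length by Rudyak \cite{Rudyak}, asks for a criterion that decides when a bundle has one. The model answer is due to Atiyah, Bott and Shapiro \cite{ABS}: a real vector bundle is orientable in complex $K$-theory exactly when $w_1$ and the integral class $W_3$ vanish. The Postnikov tower of $K$-theory presents infinitely many obstructions, and the force of their theorem is that only these two matter.

Complex $K$-theory has chromatic height one. The present paper solves the orientability problem for the corresponding theories at all heights, and for complex bordism. These theories are the spectra $\BP{n}$ and $E(n)$ of Johnson and Wilson \cite{JW}, with
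\[
\pi_*\BP{n}=\bZ_{(p)}[v_1,\dotsc,v_n] \quad\text{and}\quad E(n)=v_n^{-1}\BP{n},
\]
along with Landweber exact theories such as elliptic cohomology and Morava $E$-theory. At an odd prime every oriented vector bundle is orientable for all of them, so the problem lives at $p=2$.

There are partial results at height two. Kriz and Sati \cite{KS} identified the integral class $W_7$ as the obstruction for ten-dimensional spin manifolds. Devalapurkar introduced $\mathrm{String}^h$ structures and showed that they give orientations in $tmf_1(3)$; see Debray and Yu \cite{DY} for an account and an extension to other level structures. Above height two, one might hope that it suffices to lift to a connective cover $BO\langle k\rangle$. This is false: Hui and Luecke \cite{HL} have recently shown that $MO\langle k\rangle$ is $K(3)$-acyclic at the prime $2$ for every $k$. To our knowledge, no criterion valid in all dimensions was known at any height $n\geq 2$, or for $MU$.

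To state ours, let $p=2$ and $q=|v_n|=2^{n+1}-2$. Consider the cofiber sequence
\begin{equation}\label{bockstein}
\Sigma^{q}\BP{n-1}\arr \BP{n}/v_n^2\arr \BP{n-1}\overset{\beta_n}{\arr}\Sigma^{q+1}\BP{n-1}.
\end{equation}
If a vector bundle $\xi$ over $X$ has a $\BP{n-1}$-Thom class $U$, the equation $\beta_nU=\omega_n(\xi,U)\cdot U$ defines a characteristic class
\[
\omega_n(\xi,U)\in \BP{n-1}^{2^{n+1}-1}(X).
\]
It is the first of infinitely many obstructions to lifting $U$ through the spectra $\BP{n}/v_n^r$. Our main result is that the others never occur.

\begin{theorem}\label{intro_main}
Let $p=2$ and $n\geq 1$, and let $\xi$ be a real vector bundle over a connected CW complex. Then $\xi$ is $\BP{n}$-orientable if and only if it has a $\BP{n-1}$-Thom class $U$ with $\omega_n(\xi,U)=0$. In that case every $\BP{n-1}$-Thom class of $\xi$ lifts to $\BP{n}$. The mod $2$ reduction of $\omega_n(\xi,U)$ is $w_{2^{n+1}-1}(\xi)$.
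\end{theorem}

\noindent This is proved as Theorem \ref{main} and Proposition \ref{reduction}. The spectrum $\BP{0}$ is $H\bZ_{(2)}$, and $\omega_1$ is $W_3$. Thus $\xi$ is $\BP{n}$-orientable exactly when
\[
w_1,\quad \omega_1=W_3,\quad \omega_2,\quad\dotsc,\quad\omega_n
\]
vanish in turn, and the choices of Thom classes made along the way do not affect the outcome. The next result carries the criterion over to periodic theories. It holds at every prime and does not require $\xi$ to be linear.

\begin{theorem}\label{intro_periodic}
For $n\geq 1$, a spherical fibration over a connected CW complex $X$ is $E(n)$-orientable if and only if it is $\BP{n}$-orientable. When $X$ is finite, $E(n)$ may be replaced by any $p$-local Landweber exact theory of height $n$.
\end{theorem}

\noindent The proof occupies \S\ref{periodic_section}. At infinite height, the criterion has a geometric form.

\begin{theorem}\label{intro_MU}
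A real vector bundle over a connected CW complex $X$ is $MU$-orientable if and only if its classifying map $X\arr BO$ factors up to homotopy through a CW complex with only even-dimensional cells. When $X$ is finite, this happens exactly when $w_1$ and the classes $\omega_n$ with $2^{n+1}-1\leq\dim X$ vanish in turn.
\end{theorem}

\noindent This is proved as Theorem \ref{even_cells} and Proposition \ref{finite_MU}. As a consequence, we characterize the closed manifolds that receive a map of degree one from a stably complex manifold (Corollary \ref{degree_one}).

Each class in our list is needed. Moreover, from height two onward, no finite part of the Postnikov tower can do the work of $\omega_n$.

\begin{theorem}\label{intro_sharp}
Let $p=2$. For every $n\geq1$, there is a closed smooth manifold that is $\BP{n-1}$-orientable but not $K(n)$-orientable, and hence not $\BP{n}$-orientable. If $n\geq 2$ and $N\geq 0$ is given, the manifold can also be chosen to be orientable for the Postnikov truncation $\tau_{\leq N}MU$.
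\end{theorem}

\noindent The examples are constructed in \S\ref{examples_section}.

We obtain Thom classes without any analog of the spinor representations. The argument takes place in the space of units of a ring spectrum, where Wilson's theorem on the spaces $\Omega^\infty\Sigma^k\BP{n}$ becomes available. At the prime $2$, the degree of $v_n$ is the last degree to which that theorem applies for $\BP{n-1}$. It follows that the units of $\BP{n}/v_n^2$ have homology only in even degrees. This gives enough cohomology classes on the bundle of complex structures on $\xi$ to apply the Leray--Hirsch theorem in $E(n)$-theory, and the Thom class of the tautological complex structure then descends to $X$.

\medskip

\emph{Outline.} In \S2 we recall how units govern orientations and prove a descent principle. In \S3 we draw three consequences from Wilson's theorem, and in \S4 we compare connective and periodic orientations. The construction of Thom classes is in \S5. We apply it to the classes $\omega_n$ in \S6 and to complex bordism in \S7, and \S8 contains the examples. The appendix gives the calculation in the cohomology of $SO/U$ that is used in \S5.

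\medskip

\emph{Conventions.} Spaces have the homotopy type of CW complexes, and base spaces of bundles are connected and pointed. A vector bundle has finite rank, while a stable bundle is a map to $BO$. We write $X^\xi$ for the Thom spectrum of $\xi$, shifted so that the fiber over the basepoint is a map $S\arr X^\xi$. A Thom class is an element of $R^0(X^\xi)$ that restricts to a unit of $\pi_0R$. Cohomology without named coefficients is taken with coefficients in $\bF_2$, and $\Omega_0^\infty$ denotes the basepoint component of $\Omega^\infty$.

The prime $p$ is arbitrary through \S4, and $p=2$ afterward. We call a connected space $W$ \emph{even} if $H_i(W;\bZ_{(p)})$ is finitely generated and free for all $i$ and is zero for odd $i$. In that case, $BP^*(W)\arr H^*(W;\bF_p)$ is surjective. By the Serre spectral sequence, a fibration with even fiber and simply connected even base has an even total space.

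\section{The space of units and Thom classes}

In this section, a ring spectrum is an $A_\infty$ ring spectrum. Its space of units $\GL_1R$ is the union of the invertible components of $\Omega^\infty R$, and $\SL_1R$ is the component of $1$. We regard these as topological monoids that depend functorially on $R$. Such a model is given by the homotopy colimit of a monoid in diagram spaces, and Lind \cite[Theorem 1.4]{Lind} proves that it agrees with the operadic model in which orientation theory is set up. Translation by $-1$ gives a natural equivalence of spaces $\SL_1R\simeq\Omega^\infty_0R$.

\begin{theorem}[\cite{May}, \cite{ABGHR}]\label{units}
A spherical fibration over $X$ is $R$-orientable if and only if the composite $X\arr B\GL_1S\arr B\GL_1R$ is null-homotopic.
\end{theorem}

If $-1\neq1$ in $\pi_0R$, then an $R$-orientable fibration has $w_1=0$, as we see on fundamental groups. Since $B\SL_1R$ is the universal cover of $B\GL_1R$, we may replace $\GL_1$ by $\SL_1$ in the theorem when the fibration is oriented.

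\begin{definition}
Let $B(R)$ be the homotopy fiber of $BSO\arr B\SL_1S\arr B\SL_1R$.
\end{definition}

The map $B(R)\arr BSO$ has homotopy fiber $\SL_1R$, and the stable bundle that it classifies is $R$-orientable. An oriented vector bundle is $R$-orientable if and only if its stable classifying map lifts to $B(R)$.

Orientations push forward along ring maps. The following proposition lets us go the other way. Notice that the retraction is not required to respect any multiplication.

\begin{proposition}\label{descent}
Let $R\arr R'$ be a map of ring spectra such that $\SL_1R\arr\SL_1R'$ has a left homotopy inverse $\rho$ as a map of spaces. Then every oriented spherical fibration that is $R'$-orientable is $R$-orientable.
\end{proposition}

\begin{proof}
Let $Q$ be the homotopy fiber of $B\SL_1R\arr B\SL_1R'$. We have a fiber sequence of connected spaces
\[
\SL_1R\arr\SL_1R'\overset{f}{\arr}Q\overset{g}{\arr}B\SL_1R.
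\]
The map $\rho$ splits the long exact sequence of homotopy groups, so
\[
(\rho,f)\colon\SL_1R'\arr\SL_1R\times Q
\]
is an equivalence. Hence $f$ has a right homotopy inverse. Since $gf$ is null-homotopic, so is $g$. If a fibration over $X$ is $R'$-orientable, then $X\arr B\SL_1R$ factors through $g$, and Theorem \ref{units} finishes the proof.
\end{proof}

\section{Infinite loop spaces of the Johnson--Wilson spectra}

We use the Hazewinkel generators $v_i$, and for $n\geq1$ we write
\[
q=|v_n|=2(p^n-1)\quad\text{and}\quad R_n=\BP{n}/v_n^2.
\]
The spectra $\BP{n}$ and $R_n$, and the connective Morava $K$-theory $k(n)$, are quotients of $MU_{(p)}$ by regular sequences. They therefore admit $A_\infty$ $MU_{(p)}$-algebra structures \cite[\S3]{Angeltveit}, and we fix one on each. Inverting $v_n$ gives ring maps $\BP{n}\arr E(n)$ and $k(n)\arr K(n)$. The quotient maps
\[
BP\arr\BP{n}\arr R_n\arr\BP{n-1}
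\]
will only be used as unit-preserving maps of $MU_{(p)}$-modules.

\begin{theorem}[Wilson \cite{W1}, \cite{W2}]\label{wilson}
The integral homology of $\Omega_0^\infty MU$ is free, of finite type, and concentrated in even degrees. If $k$ is an even integer with $k\leq2(1+p+\dotsb+p^n)$, then the space $\Omega_0^\infty\Sigma^k\BP{n}$ is even.
\end{theorem}

\begin{proposition}\label{wilson_consequences}
Let $n\geq1$.
\begin{itemize}
\item[(i)] For every space $X$, the map $MU_{(p)}^0(X)\arr\BP{n-1}^0(X)$ is surjective.
\item[(ii)] The map $\SL_1\BP{n}\arr\SL_1E(n)$ has a left homotopy inverse as a map of spaces.
\item[(iii)] If $p=2$, then $\SL_1R_n$ is even.
\end{itemize}
\end{proposition}

\noindent Parts (i) and (ii) are forms of Wilson's splitting theorem \cite{W2}. Both come from the following lemma.

\begin{lemma}\label{section}
Let $M\arr M'$ be a map of $p$-local spectra with homotopy groups in even degrees. Suppose that it is surjective on homotopy groups and that $\Omega_0^\infty M'$ is even. Then $\Omega_0^\infty M\arr\Omega_0^\infty M'$ and $\Omega^\infty M\arr\Omega^\infty M'$ have right homotopy inverses.
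\end{lemma}

\begin{proof}
The fiber $M''$ has $p$-local homotopy groups in even degrees. The obstructions to a section over $\Omega_0^\infty M'$ lie in the groups $H^{i+1}(\Omega_0^\infty M';\pi_iM'')$, which are zero. Since $\pi_0M\arr\pi_0M'$ is surjective, we can translate this section to the other components.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wilson_consequences}]
For (i), apply the lemma to $MU_{(p)}\arr\BP{n-1}$.

For (ii), let $Y_r=\Omega_0^\infty\Sigma^{-rq}\BP{n}$ and $Y'_r=\Omega_0^\infty\Sigma^{-rq}\BP{n-1}$. Multiplication by $v_n$ gives fiber sequences of infinite loop spaces
\[
Y_r\arr Y_{r+1}\arr Y'_{r+1}\qquad(r\geq0).
\]
By Theorem \ref{wilson} and the lemma, the second map has a section. Adding the section to the first map gives an equivalence $Y_r\times Y'_{r+1}\simeq Y_{r+1}$, and thus a retraction $Y_{r+1}\arr Y_r$. The composite retractions $Y_r\arr Y_0$ are compatible up to homotopy, so they extend to the mapping telescope of the $Y_r$. This telescope is $\Omega_0^\infty E(n)$.

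For (iii), the sequence \eqref{bockstein} gives a fiber sequence
\[
\Omega^\infty\Sigma^q\BP{n-1}\arr\Omega_0^\infty R_n\arr\Omega_0^\infty\BP{n-1}.
\]
The base is simply connected and even. When $p=2$, we have $q=2(1+2+\dotsb+2^{n-1})$, so the fiber is even as well.
\end{proof}

\section{Comparison of connective and periodic orientations}\label{periodic_section}

Let $I_m=(p,v_1,\dotsc,v_{m-1})$, with $I_0=0$. By a $p$-local Landweber exact theory of height $n$, we mean the theory $E$ associated to a commutative graded $BP_*$-algebra $E_*$ on which $p,v_1,\dotsc,v_n$ acts regularly, with $E_*/I_n\neq0$ and $E_*/I_{n+1}=0$. For a finite spectrum $T$, we have $E^*(T)=E^*\otimes_{BP^*}BP^*(T)$. The theory $E(n)$ is an example. The next lemma is a standard consequence of Landweber's work; see \cite{HS} for much more general statements.

\begin{lemma}\label{support}
Let $C$ be the cokernel of the map on $BP$-cohomology induced by a map of finite $p$-local spectra, and let $E$ be Landweber exact of height $n\geq1$. Then $E^*\otimes_{BP^*}C=0$ if and only if $K(n)^*\otimes_{BP^*}C=0$.
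\end{lemma}

\begin{proof}
By Spanier--Whitehead duality, $C$ is a finitely presented $BP_*BP$-comodule. Landweber \cite{Landweber} proves that such a comodule has a finite filtration whose quotients are shifts of comodules $BP_*/I_{m_i}$, and that $E_*\otimes_{BP_*}(-)$ is exact on these comodules. Hence $E^*\otimes_{BP^*}C=0$ if and only if every $m_i$ exceeds $n$. This condition is the same for all $E$ of height $n$, so we may take $E^*$ to be the completion of $E(n)^*$ at $I_n$. That ring is graded local with residue field $K(n)^*$, and the claim follows from Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_periodic}]
A $\BP{n}$-Thom class maps to an $E(n)$-Thom class. Conversely, an $E(n)$-orientable fibration has $w_1=0$, so it is $\BP{n}$-orientable by Propositions \ref{descent} and \ref{wilson_consequences}.(ii).

Suppose that $X$ is finite, and let $C$ be the cokernel of $BP^*(X^\xi)\arr BP^*(S)$. The fibration $\xi$ is $E$-orientable exactly when $E^*(X^\xi)\arr E^*(S)$ is surjective, that is, when $E^*\otimes_{BP^*}C=0$. By Lemma \ref{support}, this depends only on the height of $E$.
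\end{proof}

\section{Construction of Thom classes from complex structures}

From now on, $p=2$. The main result of this section says that Stiefel--Whitney classes suffice to prove orientability, provided that they vanish on a structure with even fiber.

\begin{theorem}\label{even_fiber}
Let $n\geq1$, and let $B\arr BSO$ be a map whose homotopy fiber is even. Suppose that $w_k$ vanishes in $H^*(B)$ for all odd $k\leq2^{n+1}-1$. Then every oriented vector bundle whose stable classifying map lifts to $B$ is $\BP{n}$-orientable.
\end{theorem}

Let $\xi$ be an oriented vector bundle over $X$. Adding trivial summands if necessary, we may assume that it has positive even rank $2m$. Let $\pi\colon P\arr X$ be the bundle of orthogonal complex structures on $\xi$ that induce its orientation. Thus $P$ is the homotopy pullback of $BU(m)\arr BSO(2m)$ to $X$. Its fiber is the manifold $F_m=SO(2m)/U(m)$, which has only even-dimensional cells.

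\begin{lemma}\label{leray_hirsch}
If the restriction $E(n)^*(P)\arr E(n)^*(F_m)$ is surjective, then $\xi$ is $E(n)$-orientable.
\end{lemma}

\begin{proof}
Fix a point $z\in F_m$. The reduced $E(n)$-cohomology of $F_m$ is free of finite rank. Choose homogeneous classes $a_0=1,a_1,\dotsc,a_s$ in $E(n)^*(P)$ that restrict to a basis of $E(n)^*(F_m)$, with $a_i|_z=0$ for $i>0$. By Dold's form of the Leray--Hirsch theorem \cite{Dold}, the map
\[
\bigoplus_{i=0}^{s}E(n)^{*-|a_i|}(X^\xi)\arr E(n)^*(P^{\pi^*\xi}),\qquad (u_i)\longmapsto\sum_ia_i\cdot\pi^*u_i,
\]
is an isomorphism. Indeed, it is a transformation of additive cohomology theories on CW complexes over $X$, and it is an isomorphism over each point.

The bundle $\pi^*\xi$ has a tautological complex structure, and hence a Thom class. Write this class as $\sum_ia_i\cdot\pi^*u_i$ and restrict to the fiber over $z$. The terms with $i>0$ vanish, so $u_0$ restricts to a unit. Thus $u_0$ is a Thom class for $\xi$.
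\end{proof}

To verify the hypothesis of the lemma, we work over $B$. Let $Z$ be the homotopy pullback of $B\arr BSO\longleftarrow BU$. The fiber of $Z\arr B$ is $F=SO/U$. We need two facts about $F$, whose proofs are deferred to the appendix. First, $H^*(F)$ is polynomial on classes $z_j$ of degree $2j$, for $j$ odd, and $z_j$ transgresses to $w_{2j+1}$ (Lemma \ref{transgression}). Second, in connective Morava $K$-theory the Chern classes of $F\arr BU$ are divisible by $v_n$, and their quotients by $v_n$ supply generators in place of the $z_j$ with $j>2^n$ (Lemma \ref{chern}).

\begin{proposition}\label{generation}
Under the hypotheses of Theorem \ref{even_fiber}, the image of $BP^*(Z)$ under restriction along $F_m\arr F\arr Z$ spans $E(n)^*(F_m)$ over $E(n)^*$.
\end{proposition}

\begin{proof}
The space $Z$ fibers over $BU$ with even fiber, so it is even. Hence the $2$-localization of $\Sigma^\infty_+Z$ has a cell structure with finitely many cells in each even dimension and no others. The map from $\Sigma^\infty_+F_m$ factors through a finite skeleton $Z'$, and $BP^*(Z)\arr BP^*(Z')$ is surjective. Therefore Lemma \ref{support} applies to the cokernel $C$ of $BP^*(Z)\arr BP^*(F_m)$, and it suffices to prove that $K(n)^*\otimes_{BP^*}C=0$.

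The ring $k(n)^*(F_m)=\bF_2[v_n]\otimes_{BP^*}BP^*(F_m)$ is free of finite rank over $\bF_2[v_n]$, and its quotient by $v_n$ is $H^*(F_m)$. Let $\Lambda\subset v_n^{-1}k(n)^*(F_m)$ be the $K(n)^*$-span of the image of $BP^*(Z)$. This is a subring, and
\[
K(n)^*\otimes_{BP^*}C\cong v_n^{-1}k(n)^*(F_m)/\Lambda.
\]
Put $\Lambda_0=\Lambda\cap k(n)^*(F_m)$. We claim that $\Lambda_0\arr H^*(F_m)$ is surjective. Since $H^*(F)\arr H^*(F_m)$ is surjective, it is enough to show, for each odd $j$, that the image of $\Lambda_0$ contains the restriction of an indecomposable class in $H^{2j}(F)$.

If $j\leq2^n-1$, then $w_{2j+1}$ vanishes on $B$. By Lemma \ref{transgression}, the class $z_j$ extends to $H^{2j}(Z)$. The extension lifts to $BP^{2j}(Z)$ because $Z$ is even, and this gives the required element of $\Lambda_0$.

If $j>2^n$, let $i=j-2^n+1$. The Chern class $c_i$ comes from $BP^{2i}(Z)$, by way of the projection $Z\arr BU$. By Lemma \ref{chern}, the element $v_n^{-1}c_i$ lies in $\Lambda_0$ and reduces to the restriction of an indecomposable class of degree $2j$.

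This proves the claim. The graded form of Nakayama's lemma now gives $\Lambda_0=k(n)^*(F_m)$, and so $\Lambda=v_n^{-1}k(n)^*(F_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even_fiber}]
A lift $X\arr B$ induces a map $P\arr Z$ whose restriction to fibers is homotopic to the inclusion $F_m\arr F$. By Proposition \ref{generation}, the map $E(n)^*(P)\arr E(n)^*(F_m)$ is surjective. Hence $\xi$ is $E(n)$-orientable by Lemma \ref{leray_hirsch}, and $\BP{n}$-orientable by Theorem \ref{intro_periodic}.
\end{proof}

\section{The obstruction classes}

We will apply Theorem \ref{even_fiber} to $B(R_n)$. Its fiber over $BSO$ is even by Proposition \ref{wilson_consequences}.(iii), so only the condition on Stiefel--Whitney classes remains.

\begin{lemma}\label{odd_classes}
For odd $k\leq q+1=2^{n+1}-1$, we have $H^k(R_n)=0$, and $w_k$ vanishes in $H^*(B(R_n))$.
\end{lemma}

\begin{proof}
The map $BP\arr R_n$ is surjective on homotopy groups, and its kernel begins with $v_n^2$ in degree $2q$. Its cofiber is therefore $2q$-connected, so $H^k(R_n)\arr H^k(BP)$ is injective for $k\leq2q$. Now $q+1\leq2q$, and $H^*(BP)$ is concentrated in even degrees. This proves the first claim. The mod $2$ Thom class of the stable bundle over $B(R_n)$ is pulled back from $H^0(R_n)$, so it is annihilated by $Sq^k$. This proves the second.
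\end{proof}

\begin{theorem}\label{main}
Let $\xi$ be a real vector bundle over $X$ with a $\BP{n-1}$-Thom class $U$. The following are equivalent:
\begin{itemize}
\item[(i)] $\omega_n(\xi,U)=0$.
\item[(ii)] $\xi$ is $\BP{n}$-orientable.
\item[(iii)] $U$ lifts to a $\BP{n}$-Thom class.
\end{itemize}
\end{theorem}

\begin{proof}
The maps $\BP{n}\arr R_n\arr\BP{n-1}$ are isomorphisms on $\pi_0$, so images and lifts of Thom classes along them are again Thom classes.

Assume (i). Then $\beta_nU=0$, so $U$ lifts to $R_n$ by \eqref{bockstein}. Hence $\xi$ is orientable, and its stable classifying map lifts to $B(R_n)$. By Proposition \ref{wilson_consequences}.(iii) and Lemma \ref{odd_classes}, Theorem \ref{even_fiber} applies and gives (ii).

Assume (ii). Let $V$ be a $\BP{n}$-Thom class, with image $\overline{V}$ in $\BP{n-1}^0(X^\xi)$. By the Thom isomorphism, $U=b\cdot\overline{V}$ for some $b\in\BP{n-1}^0(X)$. Proposition \ref{wilson_consequences}.(i) provides a lift $a\in MU_{(2)}^0(X)$ of $b$. Since $\BP{n}\arr\BP{n-1}$ is a module map, $a\cdot V$ is a lift of $U$. This gives (iii).

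Finally, a lift of $U$ to $\BP{n}$ gives a lift to $R_n$, so (iii) implies (i).
\end{proof}

The theorem produces analogs of $B\mathrm{Spin}^c(m)$ at all heights.

\begin{corollary}
For each $m$, there is a tower of principal fibrations
\[
\dotsb\arr B_2\arr B_1\arr B_0=BSO(m)
\]
in which $B_n\arr B_{n-1}$ has fiber $\Omega^\infty\Sigma^{2^{n+1}-2}\BP{n-1}$. An oriented vector bundle of rank $m$ is $\BP{n}$-orientable if and only if its classifying map lifts to $B_n$.
\end{corollary}

\begin{proof}
Suppose that $B_{n-1}$ has been constructed, and choose a $\BP{n-1}$-Thom class for the bundle over it. Let $B_n$ be the homotopy fiber of the map representing $\omega_n$. By Theorem \ref{main}, the bundle over $B_n$ is $\BP{n}$-orientable. If $\xi$ is $\BP{n}$-orientable, then it lifts to $B_{n-1}$ by induction. The same theorem shows that $\omega_n$ vanishes on this lift, so $\xi$ lifts to $B_n$.
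\end{proof}

\section{Orientations in complex bordism}

When all of the odd Stiefel--Whitney classes vanish, the argument of \S5 can be carried out in ordinary cohomology.

\begin{theorem}\label{even_cells}
The space $B(MU)$ is homotopy equivalent to a CW complex with only even-dimensional cells. A real vector bundle is $MU$-orientable if and only if its classifying map to $BO$ factors up to homotopy through such a complex.
\end{theorem}

\begin{proof}
Write $B=B(MU)$. The fibration $\SL_1MU\arr B\arr BSO$ shows that $B$ is simply connected and of finite type. For an odd prime $\ell$, both $BSO$ and $\SL_1MU$ have mod $\ell$ cohomology only in even degrees, the latter by Theorem \ref{wilson}. Hence so does $B$.

At the prime $2$, form the fibration $F\arr Z\arr B$ as in \S5. The space $Z$ is even, since it fibers over $BU$ with fiber $\SL_1MU$. As $H^*(MU)$ is concentrated in even degrees, all odd Stiefel--Whitney classes vanish on $B$. By Lemma \ref{transgression}, the map $H^*(Z)\arr H^*(F)$ is surjective. The Leray--Hirsch theorem then shows that $H^*(B)\arr H^*(Z)$ is injective, so $H^*(B)$ is also concentrated in even degrees.

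It follows that the integral homology of $B$ is free and concentrated in even degrees. A simply connected space of finite type with this property has a cell structure with only even-dimensional cells.

The classifying map of an $MU$-orientable bundle factors through $B$. Conversely, the Thom spectrum of a stable bundle over a connected complex with only even-dimensional cells has only even-dimensional cells. The unit of $MU$ extends over it, because the odd homotopy groups of $MU$ are zero.
\end{proof}

\begin{proposition}\label{finite_MU}
Let $n\geq0$, and let $X$ be a finite complex of dimension at most $2^{n+2}-2$. A real vector bundle $\xi$ over $X$ is $MU$-orientable if and only if it is $\BP{n}$-orientable at the prime $2$.
\end{proposition}

\begin{proof}
One direction is clear. Suppose that $\xi$ is $\BP{n}$-orientable, so that $w_1(\xi)=0$. Since $X^\xi$ is finite, the surjectivity of $MU^0(X^\xi)\arr\pi_0MU$ can be checked in the theories $MU_{(\ell)}$, one prime $\ell$ at a time. For odd $\ell$, the spectrum $MSO_{(\ell)}$ has only even-dimensional cells, so every oriented bundle has an $MU_{(\ell)}$-Thom class. For $\ell=2$, the cofiber of $BP\arr\BP{n}$ has its first homotopy group in degree $2^{n+2}-1>\dim X$. Hence the Thom class lifts to $BP$, which maps to $MU_{(2)}$ preserving the unit.
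\end{proof}

\noindent Together with Theorem \ref{main}, these two results prove Theorem \ref{intro_MU}.

\begin{corollary}\label{degree_one}
Let $M$ be a closed, connected, oriented smooth $d$-manifold. The following are equivalent:
\begin{itemize}
\item[(i)] Some closed stably complex $d$-manifold maps to $M$ with degree one.
\item[(ii)] The stable tangent bundle of $M$ is pulled back from a CW complex with only even-dimensional cells.
\item[(iii)] The classes $\omega_n$ of the tangent bundle with $2^{n+1}-1\leq d$ vanish in turn.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (i) says that the fundamental class of $M$ lifts to $MU_d(M)$. By Atiyah duality, such a lift is an $MU$-Thom class for the stable normal bundle. A bundle is $MU$-orientable if and only if its stable inverse is, so Theorem \ref{intro_MU} applies.
\end{proof}

\section{Construction of non-orientable bundles}\label{examples_section}

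Our examples live over suspensions, where orientability is decided by a single unit. A class in $KO^{-1}(W)$ is both a stable bundle over $\Sigma(W_+)$ and a homotopy class of maps $W\arr O$. Composing with $O\arr\GL_1R$ gives an element $u_R\in R^0(W)^\times$. By Theorem \ref{units}, the bundle is $R$-orientable if and only if $u_R=1$.

\begin{construction}
Let $V=(\bZ/2)^n$, let $\rho\in KO^0(BV)$ be the class of the real regular representation, and let $\eta\in KO^{-1}(*)\cong\bZ/2$ be the generator. Let $\zeta$ be the stable bundle over $\Sigma(BV_+)$ given by $\eta\rho$. For $r\geq1$, let $A_r=(\bZ/2^r)^n$, and let $\zeta_r$ be the pullback of $\zeta$ along the reduction map $A_r\arr V$. We use models for these classifying spaces with finite skeleta.
\end{construction}

\begin{lemma}\label{example}
For every $r$, the bundle $\zeta_r$ is $\BP{n-1}$-orientable on each finite skeleton, and it fails to be $K(n)$-orientable on some finite skeleton. Furthermore, $w_{q+1}(\zeta)\neq0$.
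\end{lemma}

\begin{proof}
The pullback of $\zeta$ to $S^1\times BV$ is $\sum_\chi(\lambda\otimes L_\chi-L_\chi)$, where $\lambda$ is the M\"obius bundle and $L_\chi$ runs through the line bundles of the real characters of $V$. Put $a=w_1(\lambda)$ and $t_\chi=w_1(L_\chi)$. Since $a^2=0$,
\[
w(\zeta)=\prod_\chi\frac{1+a+t_\chi}{1+t_\chi}=1+a\sum_{k\geq0}\sum_\chi t_\chi^k.
\]
In particular, $w_1(\zeta)=0$ and $w_{q+1}(\zeta)=a\bigl(\sum_\chi t_\chi^{2^n-1}\bigr)^2$. Write $t_\chi=e_1t_1+\dotsb+e_nt_n$ in a basis of $H^1(BV)$. The coefficient of $t_1t_2^2\dotsm t_n^{2^{n-1}}$ in
\[
t_\chi^{2^n-1}=\prod_{j=0}^{n-1}\bigl(e_1t_1^{2^j}+\dotsb+e_nt_n^{2^j}\bigr)
\]
is $e_1\dotsm e_n$, which is nonzero for exactly one $\chi$. Thus $w_{q+1}(\zeta)\neq0$.

We turn to orientability at height $n-1$. For $n=1$, this is the vanishing of $w_1$. For $n\geq2$, let $E$ be a Morava $E$-theory of height $n-1$. For a finite abelian group $A$, the module $E^0(BA)$ is free, and the character map of Hopkins, Kuhn and Ravenel \cite[Theorem C]{HKR} embeds it naturally in a ring of functions on $\Hom(\bZ_2^{n-1},A)$. Every homomorphism $\bZ_2^{n-1}\arr V$ lands in a proper subgroup, so an element of $E^0(BV)$ is determined by its restrictions to proper subgroups. On a proper subgroup, $\rho$ is divisible by $2$, and so $\eta\rho=0$. Hence $u_E=1$. Thus $\zeta$ and its pullbacks $\zeta_r$ are $E$-orientable, and Theorem \ref{intro_periodic} gives the first claim.

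Suppose that $\zeta$ had a $K(n)$-Thom class. It would lift to the connective cover $k(n)$, whose first $k$-invariant is the Milnor operation $Q_n$. By the splitting principle, $Q_n$ multiplies the mod $2$ Thom class by the Newton polynomial of degree $q+1$ in the Stiefel--Whitney classes. Over a suspension this polynomial equals $w_{q+1}$, which is nonzero. This contradiction shows that $u_{K(n)}\neq1$ in $K(n)^0(BV)$.

The map $K(n)^*(BV)\arr K(n)^*(BA_r)$ is a tensor power of the injection
\[
K(n)^*[x]/(x^{2^n})\arr K(n)^*[x]/(x^{2^{rn}})
\]
that sends $x$ to a unit multiple of $x^{2^{(r-1)n}}$. Hence $u_{K(n)}\neq1$ in $K(n)^0(BA_r)$. The $K(n)$-cohomology groups of the skeleta are finite, so $K(n)^0(BA_r)$ is their inverse limit. Therefore $u_{K(n)}\neq1$ on some finite skeleton.
\end{proof}

\begin{lemma}\label{postnikov}
Let $n\geq2$ and $N\geq0$. For large $r$, the bundle $\zeta_r$ is $\tau_{\leq N}MU$-orientable.
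\end{lemma}

\begin{proof}
Write $R=\tau_{\leq N}MU$. Since $n+2\leq2^{n+1}-2$, Lemma \ref{example} and Proposition \ref{finite_MU} show that $\zeta$ is $MU$-orientable on the $(n+2)$-skeleton of $\Sigma(BV_+)$. Hence $u_R-1$ vanishes on the $(n+1)$-skeleton of $BV$. Its image in $(\tau_{\leq n+1}R)^0(BV)$ is then zero, so it lifts to $(\tau_{\geq n+2}R)^0(BV)$.

It now suffices to show that $\colim_r(\tau_{\geq n+2}R)^0(BA_r)=0$. The colimit of the rings $H^*(BA_r)$ is an exterior algebra on $n$ classes of degree one, so it vanishes above degree $n$. For $k\geq n+2$, multiplication by $2$ is therefore injective on $\colim_rH^k(BA_r;\bZ)$. This group is $2$-power torsion, so it is zero. The spectrum $\tau_{\geq n+2}R$ has finitely many nonzero homotopy groups, all free of finite rank, and the claim follows by induction on its Postnikov tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_sharp}]
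Lemmas \ref{example} and \ref{postnikov} give a vector bundle $\xi$ over a finite complex with the required properties. Replace the complex by a regular neighborhood in Euclidean space, and let $D$ be the disk bundle of $\xi$ over it. The stable tangent bundle of $D$ is the pullback of $\xi$. Let $M=\partial(D\times[0,1])$, with corners smoothed. The inclusion $D\arr M$ and the projection $M\arr D$ both respect stable tangent bundles. Hence $M$ is orientable for exactly the same theories as $\xi$.
\end{proof}

The example also identifies the reduction of $\omega_n$, which is the remaining assertion of Theorem \ref{intro_main}.

\begin{proposition}\label{reduction}
The ring map $\iota\colon\BP{n-1}\arr H\bF_2$ sends $\omega_n(\xi,U)$ to $w_{2^{n+1}-1}(\xi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{odd_classes}, $H^{q+1}(R_n)=0$. The sequence \eqref{bockstein} then shows that $H^{q+1}(\BP{n-1})$ is spanned by $\iota\circ\beta_n$. By Lemma \ref{example}, some $\BP{n-1}$-orientable bundle has $w_{q+1}\neq0$, so $Sq^{q+1}\iota\neq0$. Hence $\iota\circ\beta_n=Sq^{q+1}\iota$. Evaluating both sides on $U$ gives the result.
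\end{proof}

\appendix

\section{The cohomology of $SO/U$}

The space $F=SO/U$ is the fiber of $BU\arr BSO$ and the union of the manifolds $F_m$. It has finitely many cells in each even dimension and no others. Whitney sum makes it an infinite loop space in such a way that $F\arr BU$ is an $H$-map. Let $x_k\in H^k(SO)$ be the cohomology suspension of $w_{k+1}$. We start from the following classical calculation.

\begin{theorem}[Borel; see {\cite[Chapter III]{MT}}]\label{borel}
The ring $H^*(SO)$ is polynomial on the classes $x_k$ with $k$ odd, and $x_{2k}=x_k^2$. The map $H^*(F)\arr H^*(SO)$ is injective, with image $\bF_2[x_2,x_6,x_{10},\dotsc]$. Each restriction $H^*(F)\arr H^*(F_m)$ is surjective.
\end{theorem}

\begin{lemma}\label{transgression}
There are polynomial generators $z_j\in H^{2j}(F)$, for $j$ odd, with the following property. If $F\arr Z\arr B$ is the fibration induced by a map $B\arr BSO$, and $w_{2j+1}$ vanishes on $B$, then $z_j$ extends to $H^{2j}(Z)$.
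\end{lemma}

\begin{proof}
The class $w_{2j+1}$ vanishes on $BU$. Its pullback from $H^{2j+1}(BSO,*)$ to $H^{2j+1}(BU,F)$ is therefore the coboundary $\delta z_j$ of a class $z_j\in H^{2j}(F)$. Comparing with the path fibration of $BSO$, we see that $z_j$ pulls back to $x_{2j}$ on $SO$. By Theorem \ref{borel}, the $z_j$ with $j$ odd are polynomial generators. By naturality, the coboundary of $z_j$ in $H^{2j+1}(Z,F)$ is the pullback of $w_{2j+1}$ from $B$. When this is zero, $z_j$ extends over $Z$.
\end{proof}

Let $W$ be a complex of finite type with only even-dimensional cells. Then $k(n)^*(W)$ is the completed tensor product of $BP^*(W)$ with $\bF_2[v_n]$ over $BP^*$. It is a commutative ring without $v_n$-torsion, and its quotient by $v_n$ is $H^*(W)$. Write $c_i\in k(n)^{2i}(F)$ for the images of the Conner--Floyd Chern classes of $F\arr BU$.

The next lemma has an algebraic counterpart. Geldhauser, Lavrenov, Petrov and Semenov \cite{GLPS} show that the algebraic Morava $K$-theory of the split group $SO_m$ stabilizes for large $m$, with generators in codimensions less than $2^n$. We give a direct proof of the topological statement that we need.

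\begin{lemma}\label{chern}
For each $i\geq1$, there is a unique class $y_i\in k(n)^{2i+q}(F)$ with $c_i=v_ny_i$. If $j=i+2^n-1$ is odd, then the reduction $\overline{y}_i\in H^{2j}(F)$ is indecomposable.
\end{lemma}

\begin{proof}
The reduction of $c_i$ is the class $w_{2i}$ of the underlying real bundle, which is trivial over $F$. This gives $y_i$, and it is unique because there is no $v_n$-torsion. Let $\mu\colon F\times F\arr F$ be the multiplication. The Whitney formula gives
\[
v_n\,\mu^*y_i=v_n(y_i\times1+1\times y_i)+v_n^2\sum_{0<a<i}y_a\times y_{i-a}.
\]
Dividing by $v_n$ and reducing, we see that $\overline{y}_i$ is primitive.

To see that it is nonzero, let $L$ be the tautological line bundle over $\bC P^\infty$ and put $x=c_1(L)$. The stable bundle $L-\overline{L}$ has trivial underlying real bundle, so it is pulled back along a map $f\colon\bC P^\infty\arr F$. The formal group law of $k(n)$ is additive modulo $v_n$, and $[2](x)\equiv v_nx^{2^n}$ modulo $v_n^2$. Since $x$ is the formal sum of $[-1](x)$ and $[2](x)$, we have
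\[
c_1(\overline{L})=[-1](x)\equiv x+v_nx^{2^n}\pmod{v_n^2}.
\]
The total Chern class of $L-\overline{L}$ is therefore
\[
\frac{1+x}{1+[-1](x)}\equiv1+v_nx^{2^n}(1+x+x^2+\dotsb)\pmod{v_n^2}.
\]
Thus $f^*\overline{y}_i=x^{i+2^n-1}\neq0$.

In a connected bicommutative Hopf algebra over $\bF_2$, a decomposable primitive element is a square \cite[Proposition 4.21]{MM}. Since $H^*(F)$ is concentrated in even degrees, it has no nonzero squares in degree $2j$ when $j$ is odd. Hence $\overline{y}_i$ is indecomposable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHR} M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins and C. Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. \textbf{7} (2014).

\bibitem{Angeltveit} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008).

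\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1.

\bibitem{DY} A. Debray and M. Yu, \emph{Type IIA string theory and tmf with level structure}, preprint, 2024.

\bibitem{Dold} A. Dold, \emph{Relations between ordinary and extraordinary homology}, Colloquium on Algebraic Topology, Aarhus, 1962.

\bibitem{GLPS} N. Geldhauser, A. Lavrenov, V. Petrov and N. Semenov, \emph{Morava $K$-theory of orthogonal groups and motives of projective quadrics}, Adv. Math. (2024).

\bibitem{HKR} M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{HS} M. Hovey and N. Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. \textbf{192} (2005).

\bibitem{HL} L. Hui and K. Luecke, \emph{Structured Picard elements}, arXiv:2612.18681, 2026.

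\bibitem{JW} D. C. Johnson and W. S. Wilson, \emph{Projective dimension and Brown--Peterson homology}, Topology \textbf{12} (1973).

\bibitem{KS} I. Kriz and H. Sati, \emph{M-theory, type IIA superstrings, and elliptic cohomology}, Adv. Theor. Math. Phys. \textbf{8} (2004).

\bibitem{Landweber} P. S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976).

\bibitem{Lind} J. A. Lind, \emph{Diagram spaces, diagram spectra and spectra of units}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{May} J. P. May, with contributions by F. Quinn, N. Ray and J. Tornehave, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965).

\bibitem{MT} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

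\bibitem{Rudyak} Yu. B. Rudyak, \emph{On Thom spectra, orientability, and cobordism}, Springer, 1998.

\bibitem{W1} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, Part I}, Comment. Math. Helv. \textbf{48} (1973).

\bibitem{W2} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, Part II}, Amer. J. Math. \textbf{97} (1975).

\end{thebibliography}

\end{document}
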